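\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalphabetic}{Theorem}
\renewcommand{\thetheoremalphabetic}{\Alph{theoremalphabetic}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mrc}{\operatorname{mrc}_{>0}}
\DeclareMathOperator{\trb}{trb}
\DeclareMathOperator{\rowspan}{rowspan}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\val}{val}
\newcommand{\term}[1]{\textbf{\emph{#1}}}

\begin{document}

\title{Sharpness of tropical bounds for\\ positive zeros of vertical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

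\begin{abstract}
Positive tropicalization gives a lower bound on the maximal number of positive zeros of a vertically parametrized system. Feliu, Helminck, Henriksson, Ren, Schr\"oter and Telek asked when this bound is sharp and how to optimize it. We prove that a coefficient matrix with a positive kernel vector has a sharp bound for all exponents if and only if the system reduces to binomials and at most one further equation, which is the setting of Descartes' rule of signs. We also show that every such matrix in general position is universal: with $n$ rows and $m$ columns, it reproduces all systems in $n-1$ variables with $\lfloor m/4n^2\rfloor$ monomials. For fixed $n$, it therefore admits order $m^{n-1}$ positive zeros, whereas its tropical bounds are $O(m^{\lceil n/2\rceil})$. Finally, deciding whether the bound can be made nonzero is NP-hard, even for systems known to have a nondegenerate positive zero.
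\end{abstract}

\maketitle

\section{Introduction}

\noindent How many positive zeros can a sparse polynomial system have when its coefficients move in a prescribed family? In one variable, Descartes' rule of signs gives the answer for each sign pattern, and the maximum is reached by spreading the coefficients over very different orders of magnitude. In several variables, the same idea leads to Viro's method \cite{Stu94} and its tropical generalizations. These are the main source of lower bounds, and they remain far below the general upper bounds \cite{Kho91,BS07}.

We study square \emph{vertically parametrized systems}
\begin{equation}\label{eq:vertical}
F=C(a\star x^M),\qquad C\in\RR^{n\times m},\quad M\in\ZZ^{n\times m},
\end{equation}
with variables $x\in\RR^n_{>0}$ and parameters $a\in\RR^m_{>0}$. Here $C$ has rank $n$, the columns of $M$ are the exponents of the monomials in $x^M$, and $\star$ is the entrywise product. Steady states of reaction networks without conservation laws are zeros of such systems. The largest number of nondegenerate positive zeros, over all $a$, is denoted by $\mrc(C,M)$.

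Rose and Telek \cite{RT24} bounded the number of positive zeros from below by intersecting the positive tropicalization of $\ker C$ with a translate $\rowspan(M)+h$. Feliu, Helminck, Henriksson, Ren, Schr\"oter and Telek \cite{FHH26} showed that this bounds the number of nondegenerate zeros, and extended it to systems augmented with linear equations. We write $\trb(C,M)$ for the best bound over all admissible $h$, so that
\begin{equation}\label{eq:basic}
\trb(C,M)\le\mrc(C,M).
\end{equation}
In \cite[Remark~3.19]{FHH26}, they ask in which cases equality is possible and how the best choices can be made systematically.

Individual examples where polyhedral counts fall short are well known. They include the counterexamples \cite{LW98,Haa02} to the conjectures of Itenberg--Roy \cite{IR96} and Kushnirenko, and the example in \cite[Remark~3.19]{FHH26}. A small one that will reappear below is
\begin{equation}\label{eq:running}
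F=\big(a_1x_1+a_2x_2-a_3,\ \ a_4x_1^2+a_5x_2^2-a_6\big).
\end{equation}
The line can meet the ellipse in two positive points. The two positive tropical curves, however, are translates of the boundary of a quadrant, so they cross at most once.

Our first objective is to find all coefficient matrices for which no such example exists. Call $C$ \term{feasible} if its kernel contains a positive vector; otherwise both sides of \eqref{eq:basic} vanish. The \term{essential rank} $\rho(C)$ is $n$ minus the dimension of the span of the vectors in $\rowspan(C)$ with exactly two nonzero entries. It is the least number of non-binomial equations that remain after row operations.

\begin{theoremalphabetic}[Theorem~\ref{thm:classification}]
Let $C$ be feasible. Then $\trb(C,M)=\mrc(C,M)$ for all $M$ if and only if $\rho(C)\le1$.
\end{theoremalphabetic}

The exponents used in the proof are special, and the gap they produce is small. Our second objective is a large gap that survives perturbation of the exponents. Let $\Xi(n,r)$ be the largest number of nondegenerate positive zeros of $n$ real polynomials in $n$ variables with at most $r$ monomials in total and arbitrary coefficients. We say that $C$ is in \term{general position} if all its maximal minors are nonzero.

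\begin{theoremalphabetic}[Theorems~\ref{thm:universal} and~\ref{thm:upper}]
Let $C$ be feasible and in general position, with $n\ge2$ and $m\ge4n^2$. Then
\[
\mrc(C,M)\ \ge\ \Xi\big(n-1,\lfloor m/4n^2\rfloor\big)\ \ge\ \binom{\lfloor m/4n^2\rfloor-1}{n-1}
\]
for all $M$ in a nonempty open cone, whereas $\trb(C,M)\le2\binom{m}{\lceil n/2\rceil}$ for every $M$.
\end{theoremalphabetic}

For fixed $n\ge4$, the tropical bound thus has the wrong order of growth for \emph{every} feasible matrix in general position. For matrices whose columns are spread around the origin, we obtain order $m^n$, and then the same holds for all $n\ge2$. The estimate $\Xi(n,r)\ge\binom{r-1}{n}$ is due to Bihan \cite{Bih26} and Wang--Wang \cite{WW26}. The estimate for $\trb$ uses the positively decorated simplices of Bihan, Santos and Spaenlehauer \cite{BSS18}. The new part is the first inequality.

Our third result concerns the choice of $h$.

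\begin{theoremalphabetic}[Theorem~\ref{thm:np}]
It is NP-hard to decide whether $\trb(C,M)\ge1$. This holds even for quadratic systems with pairwise distinct monomials and $\mrc(C,M)=1$.
\end{theoremalphabetic}

These theorems describe the reach of the tropical method. They fall short of determining $\mrc$ in general, and they do not improve the known upper bounds. The classification is by coefficient matrix, not by individual pair $(C,M)$, and we treat purely vertical systems only.

Section~\ref{sec:prelim} collects the tropical facts that we need. The three theorems are proved in Sections~\ref{sec:classification}--\ref{sec:complexity}, and Section~\ref{sec:crn} draws consequences for reaction networks.

\section{Vertical systems and their tropical bound}\label{sec:prelim}

\subsection{Preliminaries}\leavevmode

\smallskip\noindent\textbf{Notation.}
We write $[m]=\{1,\dots,m\}$, and $c_i$ and $m_i$ for the columns of $C$ and $M$. The vector $y=a\star x^M$ is the \term{vector of terms}, so $x$ is a zero exactly when $y\in\ker C$. A zero is \term{nondegenerate} if the Jacobian is invertible there.

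\smallskip\noindent\textbf{Real exponents.}
The definition of $\mrc(C,M)$ makes sense for real $M$. Nondegenerate positive zeros persist under small changes of $a$ and $M$, and their vectors of terms move continuously. Multiplying $M$ by a positive scalar is a change of variables on $\RR^n_{>0}$. Hence we can pass from real to rational to integer exponents without losing any given finite set of nondegenerate zeros.

\smallskip\noindent\textbf{The tropical bound.}
A real Puiseux series in $t$ is positive if its lowest order coefficient is positive, and $\val$ denotes its lowest exponent. Let $\Sigma(C)\subseteq\RR^m$ be the tropicalization of $\ker C$. Let $\Sigma^+(C)\subseteq\Sigma(C)$ be the closure of the set of vectors $\val(y)$, where $Cy=0$ and all entries of $y$ are positive Puiseux series. Call $h\in\QQ^m$ \term{admissible} if $\rowspan(M)+h$ meets $\Sigma(C)$ transversely, as defined in \cite[Section~3.4]{FHH26}. The intersection is then finite. All $h$ outside finitely many hyperplanes are admissible. We set
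\[
\trb(C,M)=\max_{h\text{ admissible}}\#\big((\rowspan(M)+h)\cap\Sigma^+(C)\big).
\]
The inequality \eqref{eq:basic} is \cite[Theorem~3.23(ii)]{FHH26}; if $M$ has rank less than $n$, both sides vanish. Neither side changes under row operations on $C$. We write points of $\rowspan(M)+h$ as
\[
w_i=h_i+\langle m_i,z\rangle,\qquad z\in\RR^n.
\]

\subsection{Positive tropical linear spaces}
The following facts are standard.

\begin{lemma}\label{lem:basic}
Let $w,w'\in\Sigma^+(C)$.
\begin{enumerate}[label=(\roman*)]
\item Some nonzero nonnegative vector in $\ker C$ is supported on indices where $w$ is minimal.
\item If $0\ne\ell\in\rowspan(C)$, then the minimum of $w$ on the support of $\ell$ is attained both at an index with $\ell_i>0$ and at an index with $\ell_i<0$.
\item For all $\lambda\in\RR$, the entrywise minimum $\min(w+\lambda\mathbf1,w')$ lies in $\Sigma^+(C)$.
\item The maximum defining $\trb(C,M)$ is attained by some $h$ outside any given finite union of hyperplanes.
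\end{enumerate}
\end{lemma}

\begin{proof}
The conclusions of (i)--(iii) are closed conditions, so we may assume $w=\val(y)$, $w'=\val(y')$ and $\lambda\in\QQ$. For (i), take the coefficient vector of the lowest power of $t$ in $y$. For (ii), the lowest order terms in $\sum\ell_iy_i=0$ must cancel. For (iii), use $t^\lambda y+y'$.

A transverse intersection point lies in the relative interior of a maximal cell of $\Sigma(C)$ and stays there when $h$ moves slightly. The initial ideal is constant on this relative interior, and it determines membership in $\Sigma^+(C)$ by \cite[Proposition~2.2]{SW05}. This gives (iv).
\end{proof}

By part (iv), upper bounds on $\trb$ need only be proved for generic $h$.

\section{Coefficient matrices with sharp bounds}\label{sec:classification}

Throughout this section, $C$ is feasible and $K=\ker C$. Call two indices equivalent if the corresponding coordinates are proportional on $K$; by feasibility, the factor is positive. Let $R$ be a set of representatives, and let $r(i)\in R$ represent $i$. Then $K$ is cut out by the $m-\#R$ binomials
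\begin{equation}\label{eq:binomials}
y_i=\lambda_iy_{r(i)}\qquad(i\notin R,\ \lambda_i>0)
\end{equation}
together with $\rho(C)=\#R-\dim K$ linear forms supported on $R$.

\begin{theorem}[Classification]\label{thm:classification}
If $\rho(C)\le1$, then $\trb(C,M)=\mrc(C,M)$ for all $M$. If $\rho(C)\ge2$, then there are $M\in\ZZ^{n\times m}$ and $\nu\in\{2,3\}$ with
\[
\trb(C,M)<\nu\le\mrc(C,M).
\]
\end{theorem}

\subsection{Essential rank at most one}

\begin{proof}[Proof of the first statement]
If the vectors $m_i-m_{r(i)}$, $i\notin R$, are linearly dependent, then every zero is degenerate and both numbers vanish. Assume they are independent. For $\rho(C)=0$, there is exactly one positive zero for each $a$, and exactly one point of $\rowspan(M)+h$ satisfies all equations $w_i=w_{r(i)}$. That point lies in $\Sigma^+(C)$, so both numbers equal one.

Let $\rho(C)=1$, and let $\ell$ be the remaining linear form. Choose $0\ne v\in\ZZ^n$ orthogonal to all $m_i-m_{r(i)}$, and put $e_r=\langle m_r,v\rangle$. The positive zeros of the binomials form a curve $x^*\star s^v$ with $s>0$. On this curve, the last equation becomes
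\[
\sum_{r\in R}\ell_ra_r(x^*)^{m_r}s^{e_r}=0.
\]
Let $V$ be maximal such that there are indices $r_0,\dots,r_V$ with $e_{r_0}<\dots<e_{r_V}$ and $\ell_{r_{j-1}}\ell_{r_j}<0$ for all $j$. Descartes' rule gives $\mrc(C,M)\le V$.

On the tropical side, the equations $w_i=w_{r(i)}$ define a line $z=z^0+\tau v$, where $z^0$ can be chosen to depend linearly on the differences $h_i-h_{r(i)}$. On this line, $w_r=h'_r+\tau e_r$ with $h'_r=h_r+\langle m_r,z^0\rangle$. The linear map $h\mapsto h'\in\RR^R$ is surjective. Place the points $(e_{r_j},h'_{r_j})$ on a strictly convex curve, and make all other $h'_r$ large. For each $j\in[V]$, there is then a value of $\tau$ at which the minimum of $w$ on the support of $\ell$ is attained exactly at $r_{j-1}$ and $r_j$. These conditions are open, so they hold for some admissible $h$.

Each of these $V$ points lies in $\Sigma^+(C)$. Indeed, put $y_r=t^{w_r}$ for $r\in R\setminus\{r_j\}$ and solve $\ell(y)=0$ for $y_{r_j}$. The result is positive of valuation $w_{r_j}$, and \eqref{eq:binomials} supplies the remaining entries. Thus $\trb(C,M)\ge V$, and \eqref{eq:basic} gives equality.
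\end{proof}

\subsection{Reduction to two equations}
Now let $\rho(C)\ge2$. Choose $B\subseteq R$ such that the coordinates indexed by $B$ form a basis of the dual space of $K$. Let $S$ consist of $B$ and two more elements of $R$. After row operations, $C$ has two rows supported on $S$, which form a matrix $D$ with columns $d_i\in\RR^2$, and $n-2$ rows
\[
y_j-\ell_j(y_B),\qquad j\notin S.
\]
The projection $K\to\ker D$ is an isomorphism. It maps $K\cap\RR^m_{>0}$ onto a nonempty open cone $U\subseteq\ker D$.

Suppose that we assign monomials in $x_1,x_2$ to the indices in $S$, with exponent matrix $M'$. We complete $M'$ to $M$ by assigning to each $j\notin S$ its own variable among $x_3,\dots,x_n$.

\begin{lemma}\label{lem:reduction}
With this notation:
\begin{enumerate}[label=(\roman*)]
\item Each nondegenerate positive zero of $D(a\star x^{M'})$ whose vector of terms lies in $U$ extends to a nondegenerate positive zero of \eqref{eq:vertical}, for any values of the remaining parameters.
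\item For admissible $h$, restriction to $S$ is an injection
\[
(\rowspan(M)+h)\cap\Sigma^+(C)\longrightarrow(\rowspan(M')+h_S)\cap\Sigma^+(D).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $U$ we have $\ell_j(y_B)>0$, so each additional equation determines a positive value of its own variable. The Jacobian is block triangular.

(ii) Restriction clearly maps the first set to the second. Suppose that $w\ne w'$ have the same restriction. For $\lambda\ge0$, the vectors $\min(w+\lambda\mathbf1,w')$ and $\min(w,w'+\lambda\mathbf1)$ form a path from $w$ to $w'$ in $\Sigma^+(C)$, along which the coordinates in $S$ are constant. Since $\rowspan(M)$ contains all unit vectors indexed by $j\notin S$, this path lies in $\rowspan(M)+h$. This contradicts finiteness of the intersection.
\end{proof}

Group the nonzero columns of $D$ by the line they span, and denote the resulting index sets by $E_1,\dots,E_p$, where $p\ge2$. By feasibility and the inclusion $S\subseteq R$, every nonzero vector in $\rowspan(D)$ has at least three nonzero entries. Hence
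\begin{equation}\label{eq:three}
\sum_{i\ne j}\#E_i\ge3\qquad\text{for every }j\in[p].
\end{equation}

\subsection{Essential rank at least two}

\begin{proof}[Proof of the second statement]
Fix a generic $y^*\in U$. In each of three cases, we partition $E_1\cup\dots\cup E_p$ into \emph{classes} and give all indices in a class the same monomial. Zero columns of $D$ receive the monomial of an arbitrary class; they are ignored in the tropical arguments. For generic $h$, each class has a unique index with least $h_i$, which we call its \emph{leader}. Within a class, only the leader can attain a minimum in Lemma~\ref{lem:basic}. By Lemma~\ref{lem:reduction}, it suffices to find $\nu$ nondegenerate zeros with terms in $U$, and to show that fewer than $\nu$ points $z\in\RR^2$ give a point of $\Sigma^+(D)$.

\smallskip\noindent\textbf{Case 1: $p\ge4$.}
We use a system supported on a circuit, analyzed by Gale duality as in \cite{Bih07,BS07}. Take the classes $J_j=E_j$ for $j\le3$ and $J_4=E_4\cup\dots\cup E_p$, and put $D_j=\sum_{i\in J_j}y^*_id_i$. These four vectors are pairwise independent. Indeed, this is a Zariski open condition on $y^*\in\ker D$, and it holds for a kernel vector whose support has one index from each of $E_1,\dots,E_4$.

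The kernel of $[D_1\,\cdots\,D_4]$ is spanned by $\mathbf1$ and a vector $\theta$. The entries of $\theta$ are distinct, since otherwise there would be a nonzero kernel vector with at most two nonzero entries. For small $\varepsilon>0$, solve the Vandermonde system
\[
\Big(\sum_j\beta_j\theta_j^e\Big)_{e=0,1,2,3}=(0,-\varepsilon,0,3).
\]
All $\beta_j$ are nonzero, because $\beta_j=3/\prod_{i\ne j}(\theta_j-\theta_i)$ when $\varepsilon=0$. The function
\[
f(s)=\sum_j\beta_j\log(1+\theta_js)=-\varepsilon s+s^3+O(s^4)
\]
has three simple zeros, which tend to $0$ with $\varepsilon$. Replace $\beta$ by a nearby rational vector with sum zero. Give the classes exponents $\mu_1,\dots,\mu_4\in\ZZ^2$ whose space of affine relations is spanned by $\beta$.

For each of the three zeros $s$, there are unique $x\in\RR^2_{>0}$ and $\lambda>0$ with $x^{\mu_j}=\lambda(1+\theta_js)$ for all $j$. For $a=y^*$, this gives three distinct zeros. Their vectors of terms are close to $y^*$ up to scaling, and so lie in $U$. They are nondegenerate: if $\sum_jD_jx^{\mu_j}\langle\mu_j,\xi\rangle=0$, then
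\[
\langle\mu_j,\xi\rangle=\kappa+\kappa'\,\frac{\theta_j}{1+\theta_js}
\]
for some constants $\kappa,\kappa'$. Pairing with $\beta$ gives $\kappa'f'(s)=0$. Hence $\kappa'=0$ and $\xi=0$.

Now let $h$ be generic. The columns of the four leaders are pairwise independent. By Lemma~\ref{lem:basic}(i), at least three leaders attain the minimum at any positive tropical point. By genericity, not all four do. The three minimal leaders therefore have a positive linear dependency. They also determine $z$, as any three of the $\mu_j$ are affinely independent. The nonnegative dependencies among the four leaders form a pointed cone of dimension at most two, and each such triple gives a different extreme ray. So there are at most two tropical points, and we take $\nu=3$.

\smallskip
When $p=3$, choose vectors $v_j$ spanning the three lines with $v_1+v_2+v_3=0$. Define linear forms $\sigma_j$ by $\sum_{i\in E_j}y_id_i=\sigma_j(y)v_j$. The equations $Dy=0$ then read $\sigma_1=\sigma_2=\sigma_3$.

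\smallskip\noindent\textbf{Case 2: $p=2$, or $p=3$ and some $\sigma_j$ has coefficients of only one sign.}
We imitate \eqref{eq:running}. If $p=2$, we may take the two rows of $D$ to be supported on $E_1$ and $E_2$. By \eqref{eq:three}, each of these sets can be split into three classes on which the coefficients have constant sign. If $p=3$, then at most one $E_j$ is a singleton by \eqref{eq:three}. We can therefore number the lines so that $\sigma_3$ has constant sign and $\#E_1,\#E_2\ge2$. Use the rows $\sigma_1-\sigma_3$ and $\sigma_2-\sigma_3$, let $E_3$ be a class, and split each of $E_1,E_2$ into two classes of constant sign.

In both situations, each row involves three classes of constant sign, and the rows share at most one class. By feasibility, each row has one class whose sign is opposite to that of the other two. Dividing by the total term of that class, the system at $a=y^*$ becomes
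\[
qX_1+(1-q)X_2=1,\qquad q'Y_1+(1-q')Y_2=1,
\]
where $0<q,q'<1$ and the $X_i,Y_i$ are ratios of monomials. Since at most one class is shared, we can choose real exponents such that
\[
X_i=x_i,\qquad Y_i=x_i^{\alpha_i},\qquad(\alpha_1,\alpha_2)=N\Big(\frac q{q'},\frac{1-q}{1-q'}\Big),
\]
with $N$ so large that $\alpha_1,\alpha_2>1$. Different classes can be given different monomials.

On the line defined by the first equation, the left-hand side of the second is strictly convex and has its minimum $1$ at $(1,1)$. Slightly decrease the coefficient of one $Y_i$ whose numerator class is not shared. This produces two nondegenerate zeros near $(1,1)$, with terms near $y^*$. We then make $\alpha_1,\alpha_2$ rational and scale all exponents to integers.

By Lemma~\ref{lem:basic}(ii), and up to this scaling, a positive tropical point satisfies
\[
\min(z_1+\eta_1,z_2+\eta_2)=0,\qquad\min(\alpha_1z_1+\eta_1',\alpha_2z_2+\eta_2')=0,
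\]
where $\eta_i,\eta_i'$ are differences of the values of $h$ at leaders. Each equation describes the boundary of a translate of $\RR^2_{\ge0}$. For generic $h$, the two corners differ in both coordinates, so the boundaries share at most one point. We take $\nu=2$.

\smallskip\noindent\textbf{Case 3: $p=3$ and every $\sigma_j$ has coefficients of both signs.}
Write $\sigma_j=P_j-N_j$, where $P_j,N_j$ have positive coefficients and disjoint supports. A star denotes evaluation at $y^*$. Neither $\sigma_3$ nor $P_1-P_2$ lies in $\rowspan(D)$. By genericity and symmetry, we may thus assume $\sigma_3^*\ne0$ and $P_1^*<P_2^*$.

The classes are the supports of $P_1,P_2,N_2,N_1,\sigma_3$, with respective monomials $1$, $x_1^{e_1}$, $x_1^{e_2}$, $x_1^{e_3}$, $x_2$, where $0<e_1<e_2<e_3$. At $a=y^*$ and $x_1=\exp(s)$, the row $\sigma_1-\sigma_2$ equals
\[
g(s)=P_1^*-P_2^*x_1^{e_1}+N_2^*x_1^{e_2}-N_1^*x_1^{e_3}=-s\int_0^{e_3}\phi(u)\exp(su)\,du.
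\]
Here $\phi$ takes the values $P_1^*>0$, $P_1^*-P_2^*<0$ and $N_1^*>0$ on the three consecutive intervals between the exponents.

Give the middle interval length one. For $0<\kappa<1$, choose the other two lengths so that $\phi$ has integral $\kappa(P_2^*-P_1^*)$ on the left interval and $(1-\kappa)(P_2^*-P_1^*)$ on the right. Then $\int\phi=0$. The first moment of $\phi$ is positive for $\kappa$ near $0$ and negative for $\kappa$ near $1$, so it vanishes for some $\kappa$. For this choice, $g$ has a zero at $0$ of order at least three, and exactly three by Descartes' rule. Adding a small multiple of $x_1^{e_1}-1$ with the appropriate sign splits it into three simple zeros.

As $\sigma_3^*\ne0$, the equation $\sigma_3=\sigma_1$ determines $x_2$ near $1$ at each of them. We obtain three nondegenerate zeros with terms near $y^*$, and we pass to integer exponents as before.

Now let $h$ be generic. By Lemma~\ref{lem:basic}(ii) for $\sigma_1-\sigma_2$, the coordinate $z_1$ of a positive tropical point is a breakpoint of the minimum of four affine functions, given by the leaders of $P_1,P_2,N_2,N_1$. By genericity, the leaders of $P_j$ and $N_j$ cannot tie for both $j=1$ and $j=2$ at the same $z_1$. For a $j$ where they do not tie, Lemma~\ref{lem:basic}(ii) for $\sigma_j-\sigma_3$ determines $z_2$.

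Three tropical points would therefore require three breakpoints. At one outer breakpoint, the leader of $P_1$ lies strictly below that of $N_1$, and at the other it lies strictly above. Apply Lemma~\ref{lem:basic}(ii) to $\sigma_1-\sigma_3$ at both points. The coefficient in $\sigma_3$ of the leader of $E_3$ must be positive by the first, and negative by the second. This leader does not depend on $z$, so we have a contradiction. We take $\nu=3$.
\end{proof}

\section{Systems with coefficients in general position}\label{sec:generic}

\subsection{Universality}
The \term{depth} of a matrix $C\in\RR^{n\times m}$ is
\[
\depth(C)=\min_{0\ne\xi\in\RR^n}\#\{i\mid\langle\xi,c_i\rangle>0\}.
\]
It is positive exactly when the columns positively span $\RR^n$. In that case, every vector is a combination of all the columns with strictly positive coefficients.

We use two classical results. By Steinitz's theorem \cite{Ste16}, a finite set that positively spans $\RR^n$ has a subset of size at most $2n$ that does so too. By the centerpoint theorem \cite{Rad46}, for any $N$ points in $\RR^d$ there is a point $u$ such that every closed half-space containing $u$ contains at least $N/(d+1)$ of them.

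Giving several columns the same monomial replaces them by an arbitrary positive combination. In reaction network theory, this observation underlies dynamical equivalence \cite{CP08}.

\begin{lemma}\label{lem:merge}
Let $1\le r\le\lceil\depth(C)/2n\rceil$. Every real system of $n$ polynomials in $n$ variables with at most $r$ monomials equals $C(a\star x^M)$ for some $M$ and some $a\in\RR^m_{>0}$.
\end{lemma}

\begin{proof}
Removing at most $2n$ columns lowers the depth by at most $2n$. Steinitz's theorem therefore lets us remove $r-1$ disjoint positively spanning sets and still have positive depth. This partitions $[m]$ into $r$ positively spanning sets $J_1,\dots,J_r$. Given a system $\sum_{j=1}^rg_jx^{\mu_j}$ with $g_j\in\RR^n$, put $m_i=\mu_j$ for $i\in J_j$, and choose $a_i>0$ with $\sum_{i\in J_j}a_ic_i=g_j$.
\end{proof}

A feasible matrix can have depth one, however many columns it has. At the cost of one variable, no assumption on the depth is needed.

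\begin{theorem}[Universality]\label{thm:universal}
Let $C\in\RR^{n\times m}$ be feasible.
\begin{enumerate}[label=(\roman*)]
\item For all $M$ in a nonempty open cone, $\mrc(C,M)\ge\Xi(n,\lceil\depth(C)/2n\rceil)$.
\item Suppose that $C$ is in general position, $n\ge2$, and $r=\lfloor m/4n^2\rfloor\ge1$. Let $G$ be any real system of $n-1$ polynomials in $x'=(x_1,\dots,x_{n-1})$ with at most $r$ monomials. Then for some $M$ and $a\in\RR^m_{>0}$, the system $C(a\star x^M)$ is row equivalent to
\[
\big(G(x'),\ H(x')-x_n\big),
\]
where $H\ne0$ has positive coefficients. Consequently, $\mrc(C,M)\ge\Xi(n-1,r)$ for all $M$ in a nonempty open cone.
\end{enumerate}
\end{theorem}

\begin{proof}
For each $\nu$, the real matrices $M$ with $\mrc(C,M)\ge\nu$ form an open cone, by Section~\ref{sec:prelim}. So (i) follows from Lemma~\ref{lem:merge}, and for (ii) it suffices to produce $M$ and $a$.

Since $C$ is feasible of rank $n$, its columns positively span $\RR^n$. Set aside a positively spanning set of at most $2n$ columns. Choose a linear form $\varphi$ that vanishes at no column. After changing its sign if necessary, it is positive on a set $J$ of at least $(m-2n)/2$ of the remaining columns.

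The points $c_i/\varphi(c_i)$, $i\in J$, lie in the $(n-1)$-dimensional affine space $\{\varphi=1\}$. Let $u$ be a centerpoint. By general position, a hyperplane of this affine space contains at most $n-1$ of the points. Hence every open half-space with $u$ on its boundary contains at least
\[
\frac{m-2n}{2n}-(n-1)=\frac m{2n}-n
\]
of them. Let $\pi\colon\RR^n\to\RR^{n-1}$ be linear with kernel $\RR u$. We have shown that the matrix with columns $\pi(c_i)$, $i\in J$, has depth at least $m/2n-n$. Moreover,
\[
\Big\lceil\frac{m/2n-n}{2(n-1)}\Big\rceil\ge\Big\lceil\frac m{4n^2}-\frac12\Big\rceil\ge r.
\]
Lemma~\ref{lem:merge} thus gives monomials in $x'$ and positive parameters with $\sum_{i\in J}a_i\pi(c_i)(x')^{m_i}=G(x')$.

Give all indices outside $J$ the monomial $x_n$. Their columns include the set put aside, so we can choose $a_i>0$ with $\sum_{i\notin J}a_ic_i=-u$. Applying the isomorphism $(\pi,\varphi)$ to $C(a\star x^M)$ gives the stated system, with $H=\sum_{i\in J}a_i\varphi(c_i)(x')^{m_i}$. Its nondegenerate positive zeros correspond bijectively to those of $G$.
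\end{proof}

\subsection{The tropical side}
In general position, positive tropical points correspond to the positively decorated simplices of \cite{BSS18}. This limits their number.

\begin{theorem}[Size of the tropical bound]\label{thm:upper}
If $C\in\RR^{n\times m}$ is in general position, then for all $M$,
\[
\trb(C,M)\le2\binom m{\lceil n/2\rceil}.
\]
\end{theorem}

\begin{proof}
Let $h$ be generic, let $w=h+M^\top z\in\Sigma^+(C)$, and let $I$ be the set of indices where $w$ is minimal. Lemma~\ref{lem:basic}(i) and general position give $\#I\ge n+1$. An affine relation among the $m_i$, $i\in I$, would also be satisfied by the $h_i$, which genericity excludes. So these exponents are the vertices of an $n$-simplex, and $I$ determines $z$.

The points $(m_i,h_i)$, $i\in I$, span an $n$-dimensional face of the convex hull of all $m$ lifted points in $\RR^{n+1}$. If this hull has dimension $n$, there is only one such face. Otherwise, McMullen's upper bound theorem \cite{McM70} bounds its number of facets by
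\[
\binom{m-\lfloor n/2\rfloor-1}{\lceil n/2\rceil}+\binom{m-\lceil n/2\rceil-1}{\lfloor n/2\rfloor}\le2\binom m{\lceil n/2\rceil}.\qedhere
\]
\end{proof}

Theorem~B follows from Theorems~\ref{thm:universal}(ii) and~\ref{thm:upper} and the bound $\Xi(n,r)\ge\binom{r-1}n$ of \cite[Theorem~1.1]{Bih26} and \cite[Theorem~1.1]{WW26}. If $\depth(C)\ge\delta m$ for a fixed $\delta>0$, then Theorem~\ref{thm:universal}(i) gives order $m^n$ instead of $m^{n-1}$.

\begin{remark}[Other presentations]\label{rem:presentations}
When $M$ has repeated columns, \cite{FHH26} also allows one to replace columns of $C$ with a common monomial by a positive combination, generic in the sense of matroids, before tropicalizing. This does not affect our results.

A generic merged matrix is again in general position, so Theorem~\ref{thm:upper} applies to it. In the proof of Theorem~\ref{thm:classification}, merging happens only within classes. The leaders remain pairwise independent in Case~1, the classes of constant sign keep their sign in Cases~2 and~3, and the columns in $E_3$ remain on their line. The tropical upper bounds therefore still hold. The systems in the next section have no repeated monomials.
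\end{remark}

\section{The complexity of optimizing the bound}\label{sec:complexity}

For generic $h$, tropicalization selects one dominant term from two terms with a fixed ratio, whereas real parameters can balance them. This is the difference between an integer program and its linear relaxation. A similar selection problem underlies the hardness of colourful linear programming \cite{BO97}.

\begin{theorem}[Hardness]\label{thm:np}
From a formula in conjunctive normal form with three distinct literals per clause, one can construct in polynomial time a system \eqref{eq:vertical} with the following properties. Its monomials are distinct and have degree at most two, the entries of $C$ lie in $\{-1,0,1,2\}$, and $\mrc(C,M)=1$. Moreover, $\trb(C,M)=1$ if the formula is satisfiable, and $\trb(C,M)=0$ otherwise.
\end{theorem}

\begin{proof}
Let the literals be $j$ and $\bar j$ for $j\in[p]$, and let the clauses be $K_1,\dots,K_q$, with $q\ge1$. Introduce a variable $x_\lambda$ for each literal and a variable $s_l$ for each clause. With parameters $a_0,a_\lambda,b_\lambda,\gamma_l$, consider the square system
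\begin{align}
a_jx_j+a_{\bar j}x_{\bar j}-a_0&=0&&(j\in[p]),\label{eq:sum}\\
b_js_1x_j-b_{\bar j}s_1x_{\bar j}&=0&&(j\in[p]),\label{eq:ratio}\\
2\sum_{\lambda\in K_l}a_\lambda x_\lambda-a_0-\gamma_ls_l&=0&&(l\in[q]).\label{eq:clause}
\end{align}
Each parameter accompanies its own monomial, so the system is vertical. After dividing \eqref{eq:ratio} by $s_1$, it is a nonsingular linear system for all positive parameters. When all parameters equal one, its zero is $x_\lambda=1/2$, $s_l=2$. Thus $\mrc(C,M)=1$.

Index the entries of $h$ and $w$ by the parameters, and put
\[
\delta_j=h(a_j)-h(a_{\bar j})-h(b_j)+h(b_{\bar j}).
\]
Suppose that $\trb(C,M)\ge1$. By Lemma~\ref{lem:basic}(iv), there is a positive tropical point $w$ for some $h$ with all $\delta_j\ne0$. We apply Lemma~\ref{lem:basic}(ii) to each equation. From \eqref{eq:ratio} we get $w(a_j)-w(a_{\bar j})=\delta_j$. From \eqref{eq:sum}, the smaller of $w(a_j)$ and $w(a_{\bar j})$ equals $w(a_0)$. Declaring $\lambda$ true when $w(a_\lambda)=w(a_0)$ therefore defines a truth assignment. From \eqref{eq:clause}, every clause contains a literal with $w(a_\lambda)\le w(a_0)$, and this literal is true.

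Conversely, given a satisfying assignment, choose an admissible $h$ with $\delta_j<0$ when $j$ is true and $\delta_j>0$ when $j$ is false. Set the parameters equal to $t^h$ and solve over the Puiseux series. By \eqref{eq:sum} and \eqref{eq:ratio},
\[
a_jx_j=\frac{a_0t^{\delta_j}}{1+t^{\delta_j}},\qquad a_{\bar j}x_{\bar j}=\frac{a_0}{1+t^{\delta_j}}.
\]
All these terms are positive, and those of true literals equal $a_0$ to leading order. Equation \eqref{eq:clause} then gives $s_l>0$ for all $l$. The valuation of the vector of terms lies in $(\rowspan(M)+h)\cap\Sigma^+(C)$. Hence $\trb(C,M)\ge1$, and \eqref{eq:basic} gives equality.
\end{proof}

In particular, deciding whether \eqref{eq:basic} is an equality is NP-hard. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm approximates $\trb$ within any multiplicative factor.

\section{Applications in reaction network theory}\label{sec:crn}

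Let $C\in\ZZ^{n\times m}$ have rank $n$, and suppose that $M$ and $M+C$ have nonnegative entries. The reactions $m_i\to m_i+c_i$ form a network with stoichiometric matrix $C$, whose mass-action system is $\dot x=C(a\star x^M)$.

Any integer $M$ can be brought into this form by adding one large vector to all its columns. This multiplies the system by a monomial, so it does not change $\mrc$. It does not change $\trb$ either, because $\Sigma(C)$ and $\Sigma^+(C)$ are invariant under translation by $\RR\mathbf1$. Theorem~B therefore gives the following.

\begin{corollary}
Fix $n\ge2$, and prescribe $m\ge4n^2$ integer reaction vectors that are in general position and positively span $\RR^n$. The reactant complexes can be chosen so that the mass-action network has at least
\[
\binom{\lfloor m/4n^2\rfloor-1}{n-1}
\]
nondegenerate positive steady states for suitable rate constants. For no choice of reactant complexes does the tropical bound exceed $2\binom m{\lceil n/2\rceil}$.
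\end{corollary}

Theorem~\ref{thm:universal} also constrains upper bounds. For stoichiometric matrices as in the corollary, any bound on the number of nondegenerate positive steady states that depends only on the stoichiometric matrix is at least $\Xi(n-1,\lfloor m/4n^2\rfloor)$. Such a bound would therefore apply to arbitrary fewnomial systems of that size.

\end{document}
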